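# A three-lines proof of the characterization of hypercontractive frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carando, Defant, Marceca, Schoolmann and Sevilla-Peris characterized the frequencies $\lambda$ for which horizontal translation $\tau_\sigma$ is hypercontractive on the Hardy spaces $\mathcal H_p(\lambda)$ of general Dirichlet series. We give a short proof of their full theorem. Their localization lemma, and the theorems on partial sums behind it, are replaced by one application of Hadamard's three-lines theorem. This also yields the inequality $\|\tau_{2\sigma}\|_{1\to2}\le\|\tau_\sigma\|_{2\to4}^2$ for every frequency.

## 1. Introduction

A *frequency* is a strictly increasing sequence $\lambda=(\lambda_n)$ of non-negative reals tending to infinity. For a Dirichlet polynomial $P(s)=\sum_{n\le N}a_ne^{-\lambda_ns}$ and $1\le p<\infty$, put
$$
\|P\|_p^p=\mathsf M\,|P(it)|^p,\qquad\text{where}\quad \mathsf Mf=\lim_{T\to\infty}\frac1{2T}\int_{-T}^Tf(t)\,dt .
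$$
The Hardy space $\mathcal H_p(\lambda)$ is the completion of these polynomials, regarded as a space of formal Dirichlet series [5]. The translation $\tau_\sigma$ multiplies the $n$-th coefficient by $e^{-\lambda_n\sigma}$. We write $P_\sigma=\tau_\sigma P$, so that $P_\sigma(s)=P(s+\sigma)$.

The frequency is *hypercontractive* if $\tau_\sigma:\mathcal H_p(\lambda)\to\mathcal H_q(\lambda)$ is bounded for all $\sigma>0$ and $1\le p<q<\infty$. The $k$-th *additive energy* of a finite set $A\subset\mathbb R$ is
$$
E_k(A)=\#\{(x,y)\in A^k\times A^k:\ x_1+\dots+x_k=y_1+\dots+y_k\}.
$$

**Theorem** ([3, Theorem 1.1]). *For every frequency $\lambda$, the following are equivalent.*

*(i) $\lambda$ is hypercontractive.*

*(ii) $\tau_\sigma$ maps $\mathcal H_2(\lambda)$ into $\mathcal H_{2k}(\lambda)$ for every $\sigma>0$ and every $k\in\mathbb N$.*

*If $\limsup_n(\log\log n)/\lambda_n=0$, both are also equivalent to the following.*

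*(iii) For every integer $k\ge2$,*
$$
\lim_{j\to\infty}\ \sup_{A\subseteq\lambda\cap[j,j+1)}\frac1j\log\frac{E_k(A)^{1/k}}{\#A}=0 .
$$

In (iii), $A$ is non-empty, and the supremum is read as $0$ if $\lambda\cap[j,j+1)$ is empty.

### Previous work

Bayart [1] proved that $(\log n)$ is hypercontractive. Defant, Fernández-Vidal, Schoolmann and Sevilla-Peris [4] extended this to a class of frequencies of natural type. Bayart [2, Proposition 5.4] gave an arithmetic condition sufficient for (ii). The characterization above is due to Carando, Defant, Marceca, Schoolmann and Sevilla-Peris [3], and theirs is the only earlier proof I know.

The main difficulty is to reach $p=1$ in (i), because partial sum operators need not be uniformly bounded on $\mathcal H_1(\lambda)$. The proof in [3] rests on a localization formula (Lemma 1.11 there), which expresses the critical translation through the $\Lambda(p)$-constants of the blocks $\lambda\cap[j,j+1)$. That formula uses:

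- Helson's inequality for partial sums on groups with ordered dual, and hence Hardy spaces with $p<1$ (Lemma 3.3);
- the Schauder basis theorem for $\mathcal H_p(\lambda)$ with $1<p<\infty$;
- two-sided $p$-norm estimates for translations (Lemma 3.5);
- a comparison of $\Lambda(p)$-constants (Lemma 3.2).

Condition (iii) is then handled by rearranging, truncating and dyadically decomposing the coefficients (Lemmas 3.8 and 3.9).

### What is new

The proof below uses none of these tools. In particular, (i)$\Leftrightarrow$(ii) is proved without decomposing the series at all. It follows from the next inequality, in which $\|\tau_\sigma\|_{p\to q}\in[0,\infty]$ is the least $C$ such that $\|P_\sigma\|_q\le C\|P\|_p$ for all $\lambda$-Dirichlet polynomials $P$.

**Proposition.** *For every frequency and every $\sigma>0$,*
$$
\|\tau_{2\sigma}\|_{1\to2}\le\|\tau_\sigma\|_{2\to4}^{\,2}.
$$

When the right side is finite, [3, Corollary 3.7] gives $\|\tau_\rho\|_{1\to2}<\infty$ for $\rho>2\sigma$. The Proposition adds the endpoint $\rho=2\sigma$ and an explicit bound. The implication (iii)$\Rightarrow$(ii) reduces to a single integration over level sets.

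The individual devices are classical. Inequality (3) below is a mean-value form of the convexity theorems of Hardy–Ingham–Pólya [7] and Gabriel [6], and we prove it with a test function like the one in Thorin's interpolation proof. The cancellation that follows it is modelled on Rudin's argument for $\Lambda(p)$-sets [8, Theorem 1.4]. Integration over level sets is the standard way to use an estimate known for indicator functions. The easy implication (ii)$\Rightarrow$(iii) uses the same test polynomials as [3].

## 2. Basic facts

Call a function on $\mathbb R$ *almost periodic* if it is a uniform limit of finite sums $\sum c_\xi e^{i\xi t}$ with $\xi$ real. These functions form an algebra. By the Weierstrass approximation theorem, a continuous function of an almost periodic function is almost periodic. On this algebra the mean $\mathsf M$ exists, is translation invariant, and satisfies $|\mathsf Mf|\le\sup|f|$ and Hölder's inequality. In particular, $\|P\|_p$ increases with $p$.

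The coefficient functionals are continuous on $\mathcal H_p(\lambda)$, since $a_n=\mathsf M[P(it)e^{i\lambda_nt}]$. By density and the closed graph theorem, $\tau_\sigma$ therefore maps $\mathcal H_p(\lambda)$ into $\mathcal H_q(\lambda)$ if and only if $\|\tau_\sigma\|_{p\to q}<\infty$, and it is then bounded. So we only need to consider polynomials.

Index the coefficients by their frequencies, $P=\sum_{x\in\lambda}a_xe^{-xs}$. Expanding $|P(it)|^{2k}$ and taking the mean gives
$$
\|P\|_{2k}^{2k}=\sum_{x_1+\dots+x_k=y_1+\dots+y_k}a_{x_1}\cdots a_{x_k}\,\overline{a_{y_1}\cdots a_{y_k}} . \tag{1}
$$
For $k=1$ this is Parseval's identity. It also shows that $\|P\|_{2k}$ does not decrease when each $a_x$ is replaced by a real number $b_x\ge|a_x|$. Finally, it gives
$$
\|S_A\|_{2k}^{2k}=E_k(A),\qquad\text{where}\quad S_A=\sum_{x\in A}e^{-xs}. \tag{2}
$$

We use Hadamard's three-lines theorem in the following form. *If $F$ is entire and bounded on $0\le\operatorname{Re}z\le3$, then*
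$$
|F(2)|\le\Big(\sup_{\operatorname{Re}z=0}|F(z)|\Big)^{1/3}\Big(\sup_{\operatorname{Re}z=3}|F(z)|\Big)^{2/3}.
$$

## 3. The equivalence of (i) and (ii)

**Proof of the Proposition.** Let $P\ne0$ be a Dirichlet polynomial. We claim that
$$
\|P_{2\sigma}\|_2^3\le\|P\|_1\,\|P_{3\sigma}\|_4^2 . \tag{3}
$$
Fix $\delta>0$, put $g(t)=P(2\sigma+it)$ and $w=|g|+\delta$, and define
$$
F(z)=\mathsf M\Big[P(\sigma z+it)\,\overline{g(t)}\,w(t)^{z/2-1}\Big].
$$
The expression in brackets is a finite sum of terms $c(t)e^{zh(t)}$, with $c,h$ almost periodic and $h$ real. Hence $F$ is bounded on vertical strips, and expanding the exponentials shows that $F$ is entire. Clearly $F(2)=\|P_{2\sigma}\|_2^2$.

For real $y$, we use $|g|\le w$, translation invariance, and Hölder's inequality with exponents $4$ and $4/3$ to get
$$
\begin{aligned}
|F(iy)|&\le\mathsf M\,|P(i\sigma y+it)|=\|P\|_1,\\
|F(3+iy)|&\le\mathsf M\big[\,|P(3\sigma+i\sigma y+it)|\,w(t)^{3/2}\big]\le\|P_{3\sigma}\|_4\,(\mathsf M w^2)^{3/4}.
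\end{aligned}
$$
The three-lines theorem gives
$$
\|P_{2\sigma}\|_2^2\le\|P\|_1^{1/3}\,\|P_{3\sigma}\|_4^{2/3}\,(\mathsf Mw^2)^{1/2}.
$$
As $\delta\to0$ the last factor tends to $\|P_{2\sigma}\|_2$, and (3) follows.

Now insert $\|P_{3\sigma}\|_4\le\|\tau_\sigma\|_{2\to4}\|P_{2\sigma}\|_2$ into (3) and cancel $\|P_{2\sigma}\|_2^2$. This gives $\|P_{2\sigma}\|_2\le\|\tau_\sigma\|_{2\to4}^2\|P\|_1$. $\square$

**Proof of (ii)$\Rightarrow$(i).** Given $1\le p<q<\infty$, choose an integer $k\ge q/2$. For every $\sigma>0$, the Proposition gives
$$
\|P_{3\sigma}\|_q\le\|\tau_\sigma\|_{2\to2k}\,\|P_{2\sigma}\|_2\le\|\tau_\sigma\|_{2\to2k}\,\|\tau_\sigma\|_{2\to4}^2\,\|P\|_p .
$$
The constant is finite by (ii), and $3\sigma$ is an arbitrary positive number. $\square$

**Proof of (i)$\Rightarrow$(ii).** For $k\ge2$ this is part of the definition. For $k=1$ it follows from Parseval's identity. $\square$

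## 4. The equivalence of (ii) and (iii)

We prove the equivalence for each fixed $k\ge2$. For $j\ge0$ let $B_j=\lambda\cap[j,j+1)$, and let $K_j$ be the least number $\ge1$ such that
$$
\|S_A\|_{2k}\le K_j\sqrt{\#A}\qquad\text{for all }A\subseteq B_j .
$$
By (2) and the trivial bound $E_k(A)\ge(\#A)^k$, the supremum in (iii) equals $(2/j)\log K_j$. So (iii) says that $K_j=e^{o(j)}$.

**Proof of (ii)$\Rightarrow$(iii).** For $\sigma>0$ and $A\subseteq B_j$, Parseval's identity gives
$$
\|S_A\|_{2k}\le\|\tau_\sigma\|_{2\to2k}\,\|\tau_{-\sigma}S_A\|_2\le\|\tau_\sigma\|_{2\to2k}\,e^{\sigma(j+1)}\sqrt{\#A}.
$$
Hence $1\le K_j=O(e^{\sigma j})$ for every $\sigma>0$, that is, $K_j=e^{o(j)}$. $\square$

**Proof of (iii)$\Rightarrow$(ii).** Let $N_j=\max\{1,\#\{n:\lambda_n<j+1\}\}$. Then $N_j\to\infty$, and $\lambda_{N_j}<j+1$ for large $j$. The growth hypothesis therefore gives $\log N_j=e^{o(j)}$.

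Let $\sigma>0$, and let $P=\sum a_xe^{-xs}$ be a polynomial with $\sum|a_x|^2=1$. For $0<u<1$ put
$$
A_j(u)=\{x\in B_j:\ |a_x|>u\}.
$$
Then
$$
\#A_j(u)\le\min\{N_j,u^{-2}\}\qquad\text{and}\qquad\sum_{x\in B_j}|a_x|e^{-xs}=\int_0^1S_{A_j(u)}\,du .
$$
Since $e^{-\sigma x}\le e^{-\sigma j}$ on $B_j$, the monotonicity noted after (1) and the triangle inequality give
$$
\begin{aligned}
\|P_\sigma\|_{2k}
&\le\Big\|\sum_{j\ge0}e^{-\sigma j}\int_0^1S_{A_j(u)}\,du\Big\|_{2k}\\
&\le\sum_{j\ge0}e^{-\sigma j}K_j\int_0^1\min\Big\{\sqrt{N_j},\frac1u\Big\}\,du
=\sum_{j\ge0}e^{-\sigma j}K_j\Big(1+\frac12\log N_j\Big).
\end{aligned}
$$
The last series does not depend on $P$, and it converges because $K_j$ and $\log N_j$ are both $e^{o(j)}$. Thus $\|\tau_\sigma\|_{2\to2k}<\infty$. $\square$

This completes the proof of the Theorem.

## 5. Remarks

These remarks are not used in the proof.

**Why no localization is needed.** Hölder's inequality on a single vertical line gives $\|P_{2\sigma}\|_2^3\le\|P_{2\sigma}\|_1\|P_{2\sigma}\|_4^2$. Hypothesis (ii) bounds the $4$-norm here only by a $2$-norm further to the left, which cannot be cancelled. Restricting to a block of frequencies makes the two $2$-norms comparable, but the block must then be cut out of a series in $\mathcal H_1(\lambda)$. In (3) the $4$-norm is taken further to the right, so (ii) returns exactly to the line $\operatorname{Re}s=2\sigma$.

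**The translation $2\sigma$ in the Proposition is optimal.** For a frequency constructed by Bayart [2], it is shown in [3, Lemma 3.11] that $\|\tau_\sigma\|_{2\to4}<\infty$ exactly when $\sigma\ge\frac14\log2$, and that $\|\tau_\sigma\|_{1\to2}<\infty$ exactly when $\sigma\ge\frac12\log2$. So $2\sigma$ cannot be replaced by $c\sigma$ for any $c<2$.
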